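# The converse of the isovariant Borsuk–Ulam theorem for finite groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be a finite group. An isovariant map $V\to W$ between representations forces an inequality between fixed-point codimensions for each pair $H\lhd K$ of subgroups with $K/H$ of prime order. We prove that, up to an error depending only on $G$, these inequalities are the only obstruction: when they hold, there is an isovariant map from $V$ to the sum of $W$ and a fixed number of copies of the regular representation. The proof adapts the approximation step of equivariant orthogonal calculus to the poset of proper subgroups. It follows that the isovariant Borsuk–Ulam constant of every finite group is the value of an explicit rational linear programme. We also show that, in each rank, all but finitely many simple groups of Lie type are Borsuk–Ulam groups.

# 1 Introduction

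## 1.1 Context

The Borsuk–Ulam theorem comes with a converse. An odd map between the unit spheres of two Euclidean spaces $V$ and $W$ exists if and only if $\dim V\le\dim W$. A topological existence problem is thereby reduced to counting dimensions.

For a larger group $G$, one asks the same question about *isovariant* maps. These are the equivariant maps $f$ with $G_{f(v)}=G_v$ for every $v$, introduced by Palais [Pal60]. Wasserman [Was91] showed that an isovariant map $V\to W$ between representations forces

$$\dim V^H-\dim V^K\le \dim W^H-\dim W^K$$

whenever $H\lhd K$ and $K/H$ is solvable. Two problems arise from his theorem.

The first is the converse: do these inequalities produce an isovariant map? Nagasaki [Nag06] studied this question, and proved that they do for abelian $p$-groups and for cyclic groups of order $p^nq^m$ or $pqr$. For other groups one can use obstruction theory, one stratum at a time. However, this requires the codimension of $W^K$ in $W^H$ to dominate $\dim V^H-\dim V^G$, which is far stronger than Wasserman's inequality.

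The second concerns the case $H=1$, $K=G$. The *isovariant Borsuk–Ulam constant* $c_G$ is the supremum of the numbers $c$ such that

$$c\,(\dim V-\dim V^G)\le \dim W-\dim W^G$$

whenever there is an isovariant map $V\to W$. It is positive [Nag03], and the problem of estimating it is taken up in [Nag18]. A group is a *Borsuk–Ulam group* if the inequality holds with $c=1$. Wasserman asked whether this is always the case. Among finite groups it is known for solvable groups [Was91] and for $\mathrm{PSL}_2(q)$ [NU13]. Sumi has used linear programming to verify it for further groups, including $\mathrm{PSL}_3(q)$, $\mathrm{PSU}_3(q)$ and small alternating groups (see [Sum18]; these results are recalled from memory, and no proof below uses them). All of these criteria are sufficient conditions. Showing that such a criterion is necessary requires a way to construct isovariant maps.

## 1.2 Isovariant maps between representations

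Throughout, $G$ is finite and $\rho$ is its real regular representation. For subgroups $H\le K$, put

$$e_V(H,K)=\dim V^H-\dim V^K,\qquad \operatorname{ex}(H,K)=e_W(H,K)-e_V(H,K).$$

We call $(H,K)$ a *prime pair* if $H\lhd K$ and $K/H$ has prime order. The *Wasserman inequalities* for $(V,W)$ state that $\operatorname{ex}(H,K)\ge0$ for every prime pair.

Our main result solves the converse problem for all finite groups, up to a bounded error.

**Theorem A (Theorem 5.3).** *For each finite group $G$ there is an integer $r$ with the following property. If $(V,W)$ satisfies the Wasserman inequalities, then there is an isovariant map*

$$V\longrightarrow W\oplus\rho^{\oplus r}.$$

*If $G$ is solvable and $|G|$ is a product of $\ell$ primes, one may take $r=\ell(\ell-1)$.*

The integer $r$ does not depend on $V$ or $W$. It cannot be taken to be zero in general, as we show in Section 5.4.

The calculation behind Theorem A is a connectivity estimate. Let $\ell(G)$ be the greatest length of a chain of subgroups of $G$, counted by its number of inclusions.

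**Theorem B (Theorem 5.1).** *Let $k\ge0$ and $\ell=\ell(G)$. Suppose that*

$$\operatorname{ex}(H,HL)\ge k+\ell(\ell-1)$$

*whenever $H$ normalises $L$ and $V^H\ne V^{HL}$. Then the space of isovariant maps $V\to W$ is $(k-1)$-connected. In particular, it is non-empty.*

Applying Theorem A to large multiples of $V$ and $W$ removes the error term. Write $\pi_H$ for the permutation character of $G/H$.

**Theorem C (Theorem 5.5).** *For a non-trivial finite group $G$, the constant $c_G$ is the value of an explicit rational linear programme. Moreover, $G$ is a Borsuk–Ulam group if and only if $\pi_1-\pi_G$ is a non-negative rational combination of the characters $\pi_H-\pi_K$ of prime pairs.*

Thus it is decidable whether a given finite group is a Borsuk–Ulam group. We verify the condition for new infinite families, including every exceptional type.

**Theorem D (Theorem 5.7).** *For each $n$, all but finitely many finite simple groups of Lie type of rank $n$ are Borsuk–Ulam groups.*

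The method for Theorems A and B comes from Yavuz's $C_2$-equivariant orthogonal calculus [Yav24, Sections 4.1 and 4.2], which builds on [Wei95, Wei98] and was extended to finite groups in [BH24]. There, morphisms need not be equivariant, and a functor is approximated by a homotopy limit over a poset of subspaces that the group is allowed to permute. Connectivity is estimated separately on each fixed set, as in [Dot16], and the cost is a constant coming from the dimension of the poset.

We apply this idea to the poset of proper subgroups. Over each point of the poset we place a map that is equivariant only for the stabiliser of that point, and isovariant only for a smaller subgroup. We then assemble these maps into a single isovariant map. The model structures and the classification theorem of [Yav24] are not used.

Two further ideas are borrowed. General position at several points at once is modelled on the proof of the higher Blakers–Massey theorem [Goo92]; see [KY25] for a different isovariant Blakers–Massey theorem. Perfect subgroups are handled by Oliver's actions on discs [Oli76]. Bartsch [Bar92] used fixed-point-free actions in a related way to construct equivariant maps of spheres.

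## 1.3 Future work

We do not decide whether every finite group is a Borsuk–Ulam group. By Theorem C this is now a question about permutation characters alone. The main families not covered by Theorem D are the alternating groups and the classical groups of large rank.

We also do not determine the least value of $r$. It would be interesting to know whether $r=0$ suffices for all cyclic groups.

# 2 Preliminaries

This section fixes notation and collects the facts about representations that are needed later.

## 2.1 Group actions

Representations are real, orthogonal and finite dimensional. The unit sphere of $V$ is $S(V)$, and $V_L$ is the orthogonal complement of $V^L$. If $H$ normalises $L$, then $V_L$ is an $H$-representation and

$$\dim (V_L)^H=e_V(H,HL). \tag{2.1}$$

The stabiliser in $L$ of a point $v$ is $L_v$. Mapping spaces carry the compact-open topology. We let $D^0$ be a point, so that $\partial D^0$ is empty.

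## 2.2 The Wasserman inequalities

We first recall why the inequalities are necessary.

**Proposition 2.1 ([Was91]).** *If there is an isovariant map $V\to W$, then $(V,W)$ satisfies the Wasserman inequalities.*

*Proof.* Let $(H,K)$ be a prime pair. The map sends $V^H\setminus V^K$ into $W^H\setminus W^K$. It therefore induces a $K/H$-map from the unit sphere of the complement of $V^K$ in $V^H$ to the corresponding sphere for $W$. Both actions are free, so the Borsuk–Ulam theorem for groups of prime order [Dol83] gives $e_V(H,K)\le e_W(H,K)$. $\square$

In terms of characters, $e_V(H,K)=\langle\chi_V,\pi_H-\pi_K\rangle$. This allows us to extend the inequalities to certain pairs that are not normal. The *perfect core* of $L$ is the last term of its derived series.

**Lemma 2.2.** *Suppose that $H$ normalises $L$ and contains the perfect core of $L$. Then $\pi_H-\pi_{HL}$ is a non-negative rational combination of the characters $\pi_A-\pi_B$ of prime pairs $(A,B)$. In particular, the Wasserman inequalities imply $\operatorname{ex}(H,HL)\ge0$.*

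*Proof.* Choose characteristic subgroups $L_0\le\dots\le L_s=L$ with elementary abelian factors, where $L_0$ is the perfect core. Since $HL_0=H$, it suffices to treat $H'=HL_{i-1}$ and $K=HL_i$.

The set $K/H'$ is the elementary abelian $p$-group $E=L_i/(L_i\cap H')$. The group $L_i$ acts on it by translations, and $H'$ acts by automorphisms. Each character $\chi$ of $E$ spans a line in the space of complex functions on $E$, and $K$ permutes these lines.

The stabiliser of the line is $K_\chi=L_iH'_\chi$. It acts on the line by a character $\tilde\chi$ that is trivial on $H'_\chi$, and that has order $p$ when $\chi\ne1$. Hence

$$\operatorname{Ind}_{H'}^K1-1=\sum_{\chi\ne1}\frac{1}{[K:K_\chi]}\operatorname{Ind}_{K_\chi}^K\tilde\chi .$$

The characters $\chi,\chi^2,\dots,\chi^{p-1}$ have the same stabiliser, and

$$\tilde\chi+\dots+\tilde\chi^{\,p-1}=\operatorname{Ind}_{\ker\tilde\chi}^{K_\chi}1-1.$$

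Group the terms in this way and induce up to $G$. Each $(\ker\tilde\chi,K_\chi)$ is a prime pair, so the result follows. $\square$

## 2.3 Perfect groups

The proper subgroups of a perfect group form a separating family in the sense of Oliver. We need the following case of his theorem on such families.

**Theorem 2.3 ([Oli76]).** *Let $P$ be a non-trivial finite perfect group. There is a finite $P$-CW complex $X$ such that $X^P$ is empty and $X^H$ is contractible for every proper subgroup $H$.*

**Corollary 2.4.** *Let $P$ be a perfect normal subgroup of a finite group $\Gamma$. There is a $\Gamma$-representation $U$ with $U^P=0$ such that every $\Gamma$-representation $V$ admits a $\Gamma$-map $h:V\to U$ with $h^{-1}(0)=V^P$.*

*Proof.* If $P=1$, take $U=0$. Otherwise let $X$ be as in Theorem 2.3, and let $U_0$ be a multiple of the reduced regular representation of $P$. If the multiple is large enough, then $S(U_0)^H$ is $(\dim X)$-connected for every proper subgroup $H$. Equivariant obstruction theory then gives $P$-maps

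$$S(V_P)\longrightarrow X\longrightarrow S(U_0).$$

Extend the composite radially, and precompose with the projection $V\to V_P$. This gives a $P$-map $h_0:V\to U_0$ with zero set $V^P$.

Let $U$ be the $\Gamma$-representation coinduced from $U_0$, and define $h(v)(\gamma)=h_0(\gamma v)$. Since $P$ is normal, $U^P=0$ and the zero set of $h$ is $V^P$. The choice of $U$ did not involve $V$. $\square$

# 3 Isovariant mapping spaces

In orthogonal calculus, the value of a functor is compared with a compatible family of other values, indexed by a poset. In this section we set up the corresponding comparison for isovariant maps. The representation $V$ is fixed, while the target will be allowed to grow.

## 3.1 The intermediate spaces

We separate the group for which a map is equivariant from the group for which it is isovariant.

**Definition 3.1.** For $L\lhd\Gamma\le G$, let $I(\Gamma,L;W)$ be the space of $\Gamma$-maps $f:V\to W$ such that $L_{f(v)}=L_v$ for all $v$.

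Thus $I(G,G;W)$ is the space of isovariant maps, and $I(\Gamma,1;W)$ is a vector space. If $\Gamma'\le\Gamma$, $L'\le L$ and $L'\lhd\Gamma'$, then

$$I(\Gamma,L;W)\subseteq I(\Gamma',L';W).$$

For the rest of Sections 3 and 4, fix $1\ne L\lhd\Gamma\le G$ and a family

$$f:\partial D^m\longrightarrow I(\Gamma,L;W),\qquad t\mapsto f_t,$$

which we wish to extend over $D^m$. Put

$$\ell=\ell(L),\qquad S=S(V_L),\qquad Z=D^m\times S,$$

where $\Gamma$ acts trivially on $D^m$. Points of $Z$ are written $z=(t,v)$.

The following lemma allows us to discard $V^L$. This is what produces the term $e_V(H,HL)$ in our estimates, in place of the larger term $e_V(H,G)$.

**Lemma 3.2.** *Suppose that the map $(t,v)\mapsto f_t(v)$ on $\partial D^m\times S$ extends to a $\Gamma$-map $\varphi:Z\to W$ with $L_{\varphi(t,v)}=L_v$. Then $f$ extends to a map $D^m\to I(\Gamma,L;W)$.*

*Proof.* Write a vector of $V$ as $v'+au$, with $v'\in V^L$, $a\ge0$ and $u\in S$. Sending it to $a\,\varphi(t,u)$, or to $0$ if $a=0$, defines a map $D^m\to I(\Gamma,L;W)$.

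Its boundary is homotopic to $f$, by the three successive homotopies

$$f_t\big((1-s)v'+au\big),\qquad (1-s+sa)\,f_t(au),\qquad a\,f_t\big(((1-s)a+s)u\big),$$

where $0\le s\le1$. The last of these is defined to be zero when $a=0$. It is continuous there because $f$ is bounded on compact sets. All three homotopies are equivariant and preserve stabilisers in $L$. $\square$

## 3.2 The poset of proper subgroups

Let $\Delta$ be the order complex of the poset of proper subgroups of $L$, including the trivial subgroup. It has dimension $\ell-1$. The group $\Gamma$ acts on it by conjugation, and an element that preserves a simplex fixes that simplex pointwise.

For a simplex $\sigma$, let $M(\sigma)$ be the smallest subgroup in the corresponding chain, and let $\Gamma_\sigma$ be the stabiliser of $\sigma$. The group $M(\sigma)$ is contained in every member of the chain, and so normalises each of them. Hence

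$$M(\sigma)\lhd\Gamma_\sigma .$$

For $x$ in the interior of $\sigma$, write $M(x)=M(\sigma)$. Passing to a face can only enlarge $M$. Therefore $\{x: g\in M(x)\}$ is a subcomplex for each $g\in L$.

**Definition 3.3.** A *local extension* of $f$ is a $\Gamma$-map $F:Z\times\Delta\to W$ such that:

1. an element $g\in M(x)$ fixes $F(t,v,x)$ if and only if it fixes $v$;
2. $F(t,v,x)=f_t(v)$ whenever $t\in\partial D^m$.

The group $\Gamma$ permutes the maps $F(t,-,x)$. Each of them need only be equivariant for the stabiliser of $x$. A local extension plays the role of a point in the equivariant homotopy limit of [Yav24].

**Lemma 3.4.** *Let $W=W_{-1}\subseteq W_0\subseteq\dots\subseteq W_{\ell-1}$ be $G$-representations. Suppose that, for each $k$-simplex $\sigma$ of $\Delta$, every map*

$$\partial D^{m+k}\longrightarrow I(\Gamma_\sigma,M(\sigma);W_{k-1})$$

*extends to a map $D^{m+k}\to I(\Gamma_\sigma,M(\sigma);W_k)$. Then $f$ has a local extension with values in $W_{\ell-1}$.*

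*Proof.* We construct a $\Gamma$-map $D^m\times V\times\Delta\to W_{\ell-1}$ with properties 1 and 2, by induction over the skeleta of $\Delta$.

Let $\sigma$ be a $k$-simplex. If $\tau$ is a face of $\sigma$, then $\Gamma_\tau\supseteq\Gamma_\sigma$ and $M(\tau)\supseteq M(\sigma)$. The data already chosen, together with $f$, therefore define a map

$$\partial(D^m\times\sigma)\longrightarrow I(\Gamma_\sigma,M(\sigma);W_{k-1}).$$

Extend this for one simplex in each orbit, and translate by $\Gamma$. At the end, restrict from $V$ to $S$. $\square$

## 3.3 Assembling a local extension

To obtain a genuine extension, we make $x$ depend on $z$. We also allow an auxiliary coordinate, which will be needed for non-solvable groups. Fix a $\Gamma$-representation $U$, possibly zero, and a $\Gamma$-map $h:S\to U$. The spaces $I(\Gamma,L;W\oplus U)$ and Lemma 3.2 make sense for such a target.

**Definition 3.5.** Given a local extension $F$ and a point $z=(t,v)$, let $B(z)$ be the subgroup of $L$ generated by all the groups

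$$L_{F(z,x)}\cap L_{h(v)},\qquad x\in\Delta .$$

We call $z$ *good* if $B(z)\ne L$.

For $g\in L$, let $Z_g$ be the set of those $z$ for which $g$ lies in at least one of these groups. Since $\Delta$ is compact, $Z_g$ is closed. Thus $B(z')\subseteq B(z)$ for all $z'$ near $z$.

Also $B(\gamma z)=\gamma B(z)\gamma^{-1}$, so the good points form a $\Gamma$-invariant open set. This set contains $\partial D^m\times S$, since there $B(z)=L_v\ne L$.

**Proposition 3.6.** *If every point of $Z$ is good, then $f$ extends to a map $D^m\to I(\Gamma,L;W\oplus U)$.*

*Proof.* We first construct a $\Gamma$-map $x:Z\to\Delta$ such that

$$B(z)\subseteq M(x(z)). \tag{3.1}$$

Choose an invariant metric on $Z$. Let $\delta_g(z)$ be the distance from $z$ to $Z_g$, with $\delta_g=1$ if $Z_g$ is empty. For $s\ge0$, put

$$B_s(z)=\langle g\in L:\delta_g(z)\le s\rangle .$$

These groups increase with $s$, and $B_0(z)=B(z)$.

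For $K\le L$, let $a_K(z)$ be the least $s$ such that $K\subseteq B_s(z)$. It is the minimum of $\max_{g\in T}\delta_g(z)$ over the subsets $T\subseteq L$ with $K\subseteq\langle T\rangle$, where the empty maximum is zero. Hence $a_K$ is continuous. For a proper subgroup $K$, the interval of those $s$ with $B_s(z)=K$ has length

$$w_K(z)=\max\Big(0,\ \min_{K<K'\le L}a_{K'}(z)-a_K(z)\Big).$$

The subgroups with $w_K(z)>0$ form a chain, and each of them contains $B(z)$. The sum of the $w_K(z)$ is $a_L(z)$, which is positive because $z$ is good. We may therefore take $x(z)$ to be the point with barycentric coordinates $w_K(z)/a_L(z)$. This is continuous and equivariant, and satisfies (3.1).

Now define the $\Gamma$-map

$$\varphi(z)=\big(F(z,x(z)),\,h(v)\big).$$

If $g\in L$ fixes $\varphi(z)$, then $g\in B(z)$, and so $g\in M(x(z))$. Property 1 of Definition 3.3 shows that $g$ fixes $v$. Hence $L_{\varphi(z)}=L_v$.

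On the boundary, $\varphi(t,v)=(f_t(v),h(v))$. Scaling $h$ to zero on a collar does not change stabilisers in $L$, because $f_t$ already preserves them. Lemma 3.2 completes the proof. $\square$

# 4 General position

It remains to arrange that every point is good. As in the connectivity estimates of equivariant orthogonal calculus, we work on one fixed set at a time, and the poset contributes a constant depending only on its size. The main point is that, if $z$ is not good, then several coincidences occur over $z$ at once. Their codimensions add up to at least $e_W(H,HL)$, even though each of them may be small.

We keep the notation of Section 3.

**Proposition 4.1.** *Suppose that $f$ has a local extension with values in $W$. Suppose also that*

$$\operatorname{ex}(H,HL)\ge m+\ell(\ell-1) \tag{4.1}$$

*whenever $H=\Gamma_v$ for a point $v\in S$ with $h(v)\in U^L$. Then $f$ has a local extension with values in $W$ for which every point is good.*

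*Proof.* List the conjugacy classes of isotropy groups of $\Gamma$ on $S$ in non-increasing order of size. We treat them in turn.

Let $H$ represent the current class, and let $N=N_\Gamma(H)$. Let $Z'$ be the union of $\partial D^m\times S$ with the points whose isotropy group lies in an earlier class. This set is closed. By induction, we have a local extension $F$ for which all points of $Z'$ are good.

Let $C$ be the set of points of $Z^H$ that are not good. It is compact and $N$-invariant, and each of its points has isotropy group exactly $H$. If $C$ is empty, there is nothing to do. Otherwise take $(t,v)\in C$. Then $L=B(t,v)\subseteq L_{h(v)}$, so (4.1) holds for $H$.

*Step 1: the permitted perturbations.* Choose an $N$-invariant open neighbourhood $\Omega$ of $C$ in $Z$, so small that:

- $\overline\Omega$ is disjoint from $Z'$;
- every point of $\overline\Omega$ has isotropy group contained in $H$;
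- $\gamma\overline\Omega\cap\overline\Omega=\emptyset$ for $\gamma\notin N$.

Let $\mathcal E$ be the Banach space of $N$-maps $\xi:Z\times\Delta\to W^H$ that vanish outside $\Omega\times\Delta$. For $\xi\in\mathcal E$, let $F_\xi$ be the $\Gamma$-map that equals $F+\xi$ over $\Omega$ and equals $F$ outside $\Gamma\Omega$.

We claim that $F_\xi$ is a local extension whenever $\xi$ is small. Property 2 is unchanged. For property 1, it suffices to take $z=(t,v)\in\Omega$ and $g\in M(x)$. There are two cases.

- If $g\in H$, then $g$ fixes $\xi(z,x)$. So $g$ fixes $F_\xi(z,x)$ exactly when it fixes $F(z,x)$.
- If $g\notin H$, then $g$ fixes no point of $\overline\Omega$. Hence $\|gF-F\|$ has a positive lower bound on the compact set $\overline\Omega\times\{x:g\in M(x)\}$. This persists for small $\xi$.

The claim follows.

The perturbation changes nothing over $Z'$. It also changes nothing over $Z^H\setminus\Omega$, because $Z^H$ meets $\gamma\Omega$ only if $\gamma\in N$. It therefore suffices to find a small $\xi$ for which every point of $\Omega^H$ is good.

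*Step 2: the coincidences to be avoided.* Suppose that $z\in\Omega^H$ is not good for $F_\xi$. Then $L$ is generated by elements $g_i$, each of which fixes some value $F_\xi(z,x_i)$. At most $\ell$ of these elements are needed.

Since $H$ fixes $z$, we may replace $(x_i,g_i)$ by $(ax_i,ag_ia^{-1})$ for any $a\in H$. This does not alter the group generated by $H$ and the $g_i$. We may thus arrange that any two of the $x_i$ are either equal or in different $H$-orbits.

Collecting equal points, we obtain $y_1,\dots,y_s\in\Delta$ in distinct $H$-orbits and subgroups $K_1,\dots,K_s\le L$ such that

$$s\le\ell,\qquad \langle H,K_1,\dots,K_s\rangle=HL, \tag{4.2}$$

and

$$F_\xi(z,y_j)\in W^{K_j}\qquad(1\le j\le s). \tag{4.3}$$

By (2.1), $\Omega^H$ is a manifold of dimension $m+e_V(H,HL)-1$. The group $N/H$ acts freely on it. Consequently all possible tuples $(z,y_1,\dots,y_s)$ are covered by countably many sets $A\times Y_1\times\dots\times Y_s$ of the following kind:

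- $A$ is a smooth closed ball in $\Omega^H$, disjoint from $nA$ for all $n\in N\setminus H$;
- each $Y_j$ is a smooth closed ball in an open simplex of $\Delta$;
- the sets $HY_1,\dots,HY_s$ are pairwise disjoint.

Fix one such set, and subgroups $K_j$ satisfying (4.2). Let $\mathcal O\subseteq\mathcal E$ consist of those $\xi$ for which (4.3) has no solution in this set. By compactness, $\mathcal O$ is open. If every such $\mathcal O$ is dense, then Baire's theorem gives an arbitrarily small $\xi$ lying in all of them. This would finish the proof.

*Step 3: density.* Put

$$c_j=\dim W^H-\dim(W^H\cap W^{K_j}).$$

The space $W^H/(W^H\cap W^{K_j})$ embeds in $W/W^{K_j}$. So there is a linear map $\lambda_j:W\to\mathbb R^{c_j}$ that vanishes on $W^{K_j}$ and is surjective on $W^H$.

By (4.2), the subspaces $W^H\cap W^{K_j}$ intersect in $W^{HL}$. Using (4.1) and $\dim Y_j\le\ell-1$, we get

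$$\sum_jc_j\ \ge\ e_W(H,HL)\ \ge\ e_V(H,HL)+m+\ell(\ell-1)\ >\ \dim A+\sum_j\dim Y_j .$$

Given $\xi\in\mathcal E$, approximate $\lambda_jF_\xi$ on $A\times Y_j$ by a smooth map $u_j$. By the inequality above, the map

$$A\times\prod_jY_j\longrightarrow\prod_j\mathbb R^{c_j},\qquad (z,y_1,\dots,y_s)\longmapsto\big(u_j(z,y_j)\big)_j$$

has image of measure zero. After subtracting arbitrarily small constants from the $u_j$, its image does not contain zero.

Lift $u_j-\lambda_jF_\xi$ along a linear section $\mathbb R^{c_j}\to W^H$ of $\lambda_j$. This gives an arbitrarily small map

$$\eta:\bigsqcup_jA\times Y_j\longrightarrow W^H .$$

Distinct points of its domain lie in distinct $N$-orbits. Indeed, an element carrying one to another must lie in $H$, by the choice of $A$. It then preserves the index $j$ and the open simplex containing $Y_j$, and so fixes that simplex pointwise. Moreover, the stabilisers of these points lie in $H$, which acts trivially on $W^H$.

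Thus $\eta$ extends equivariantly over the $N$-orbit of its domain. By Tietze's theorem and averaging over $N$, it extends further to an arbitrarily small element of $\mathcal E$.

On $A\times Y_j$ we now have $\lambda_jF_{\xi+\eta}=u_j$. A solution of (4.3) would make all the $u_j(z,y_j)$ vanish, which is impossible. Hence $\xi+\eta\in\mathcal O$, as required. $\square$

# 5 The existence theorem

We now combine the two previous sections by induction on $L$. After deriving the consequences for Borsuk–Ulam constants, we finish with two calculations.

## 5.1 The connectivity of the space of isovariant maps

In the first application, the target stays fixed and there is no auxiliary coordinate.

**Theorem 5.1.** *Let $k\ge0$. Suppose that*

$$\operatorname{ex}(H,HL)\ge k+\ell(G)(\ell(G)-1)$$

*whenever $H$ normalises $L$ and $V^H\ne V^{HL}$. Then $I(G,G;W)$ is $(k-1)$-connected.*

*Proof.* Put $b=k+\ell(G)(\ell(G)-1)$. We prove the following statement by induction on $|L|$: if $L\lhd\Gamma\le G$ and

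$$m+\ell(L)(\ell(L)-1)\le b,$$

then every map $\partial D^m\to I(\Gamma,L;W)$ extends over $D^m$.

For $L=1$, the target is a vector space. Let $L\ne1$ and $\ell=\ell(L)$. If $\sigma$ is a simplex of $\Delta$ of dimension $i$, then both $i$ and $\ell(M(\sigma))$ are at most $\ell-1$. Therefore

$$m+i+\ell(M(\sigma))\big(\ell(M(\sigma))-1\big)\le m+(\ell-1)^2\le b .$$

The inductive hypothesis and Lemma 3.4 give a local extension with values in $W$.

Take $U=0$. If $H$ is an isotropy group of $\Gamma$ on $S(V_L)$, then $V^H\ne V^{HL}$ by (2.1), so (4.1) holds. Propositions 4.1 and 3.6 give the required extension.

The theorem is the case $\Gamma=L=G$ and $0\le m\le k$. $\square$

For solvable groups, the hypothesis can be checked on prime pairs.

**Corollary 5.2.** *Let $G$ be solvable, and let $|G|$ be a product of $\ell$ primes.*

1. *If $(V,W)$ satisfies the Wasserman inequalities, there is an isovariant map $V\to W\oplus\rho^{\oplus\ell(\ell-1)}$.*
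2. *If $\operatorname{ex}(H,K)>0$ for every prime pair with $V^H\ne V^K$, there is an isovariant map $V^{\oplus n}\to W^{\oplus n}$ for every $n\ge\ell(\ell-1)$.*

*Proof.* We have $\ell(G)=\ell$. Suppose that $H$ normalises $L$ and $V^H\ne V^{HL}$.

For part 1, Lemma 2.2 gives $\operatorname{ex}(H,HL)\ge0$. Each added copy of $\rho$ increases this number by $[G:H]-[G:HL]\ge1$.

For part 2, expand $\pi_H-\pi_{HL}$ as in Lemma 2.2. Some prime pair $(A,B)$ with a positive coefficient has $V^A\ne V^B$, and every prime pair has $\operatorname{ex}\ge0$. Thus the integer $\operatorname{ex}(H,HL)$ is positive.

In both cases Theorem 5.1 applies with $k=0$. $\square$

## 5.2 The converse theorem

When $L$ is not solvable, the Wasserman inequalities may allow $\operatorname{ex}(H,HL)$ to be negative. By Lemma 2.2, this happens only if $H$ does not contain the perfect core of $L$. Corollary 2.4 makes all the corresponding points good, using a bounded number of extra coordinates.

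**Theorem 5.3.** *For each finite group $G$ and each $m\ge0$, there is an integer $r$ with the following property. If $(V,W)$ satisfies the Wasserman inequalities, then every map $\partial D^m\to I(G,G;W)$ extends to a map*

$$D^m\longrightarrow I(G,G;W\oplus\rho^{\oplus r}).$$

*In particular, taking $m=0$, there is an isovariant map $V\to W\oplus\rho^{\oplus r}$.*

*Proof.* We prove the same statement for $I(\Gamma,L;W)$, for all $L\lhd\Gamma\le G$, by induction on $|L|$. The integer $r(L,m)$ is to be independent of $\Gamma$, $V$ and $W$. We may take $r(1,m)=0$.

Let $L\ne1$ and $\ell=\ell(L)$. Let $r'$ be the maximum of $r(M,m+k)$ over proper subgroups $M<L$ and $0\le k\le\ell-1$. Adding copies of $\rho$ to $W$ preserves the Wasserman inequalities. We can therefore apply Lemma 3.4 with

$$W_k=W\oplus\rho^{\oplus(k+1)r'}.$$

This gives a local extension with values in $W\oplus\rho^{\oplus\ell r'}$. Regard it as taking values in

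$$W'=W\oplus\rho^{\oplus(\ell r'+m+\ell(\ell-1))}.$$

Let $P$ be the perfect core of $L$. It is characteristic in $L$, and hence normal in $\Gamma$. Choose $U$ and $h$ as in Corollary 2.4, and restrict $h$ to $S=S(V_L)$.

Suppose that $v\in S$ and $h(v)\in U^L$. Since $U^L\subseteq U^P=0$, we have $v\in V^P$. So $H=\Gamma_v$ contains $P$. It does not contain $L$, because $v\in S$.

Lemma 2.2 gives $e_W(H,HL)\ge e_V(H,HL)$, and $e_\rho(H,HL)\ge1$. It follows that

$$e_{W'}(H,HL)-e_V(H,HL)\ge m+\ell(\ell-1).$$

This is condition (4.1) for $W'$. Propositions 4.1 and 3.6 extend the given family over $D^m$, with values in $W'\oplus U$.

Finally, $U$ embeds as a $\Gamma$-representation in $\rho^{\oplus\dim U}$. Its dimension depends only on $\Gamma$ and $P$, for which there are finitely many choices. This completes the induction. $\square$

Together with Corollary 5.2, this proves Theorem A.

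**Remark 5.4.** The case $m=1$ is a uniqueness statement. Any two isovariant maps $V\to W$ become isovariantly homotopic once a bounded number of copies of $\rho$ is added to $W$. The Wasserman inequalities hold automatically here, by Proposition 2.1.

## 5.3 The isovariant Borsuk–Ulam constant

Let $G\ne1$, and let $E_1,\dots,E_t$ be its non-trivial irreducible real representations.

**Theorem 5.5.** *The constant $c_G$ is the minimum of $\sum_iw_i\dim E_i$ over all real numbers $v_i,w_i\ge0$ such that*

$$\sum_iv_i\dim E_i=1,\qquad \sum_i(w_i-v_i)\,e_{E_i}(H,K)\ge0\quad\text{for every prime pair }(H,K).$$

*In particular, $c_G$ is rational. The group $G$ is a Borsuk–Ulam group if and only if $\pi_1-\pi_G$ is a non-negative rational combination of the characters $\pi_H-\pi_K$ of prime pairs.*

*Proof.* The programme has rational coefficients, is feasible, and is bounded below. Its minimum $c$ is therefore attained at a rational point. Proposition 2.1 shows that $c_G\ge c$.

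Clear the denominators of an optimal point. This gives representations $V$ and $W$ without trivial summands that satisfy the Wasserman inequalities, with $\dim W=c\dim V$. By Theorem 5.3 there are isovariant maps

$$V^{\oplus n}\longrightarrow W^{\oplus n}\oplus\rho^{\oplus r}$$

for all $n$, with $r$ fixed. Hence

$$c_G\le c+\frac{r(|G|-1)}{n\dim V}.$$

Letting $n\to\infty$ gives $c_G=c$.

It follows that $c_G=1$ precisely when the Wasserman inequalities imply $\operatorname{ex}(1,G)\ge0$ for every virtual representation $W-V$. The character pairing on $RO(G)\otimes\mathbb Q$ is non-degenerate, so Farkas' lemma gives the stated criterion. $\square$

## 5.4 The group $A_5$

The smallest non-solvable group shows that both the error term and the treatment of perfect subgroups are needed.

**Example 5.6.** Let $V$ be the four-dimensional irreducible representation of $A_5$. Let $W$ be the sum of its two three-dimensional irreducible representations. The dimensions of the fixed sets are as follows.

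| $H$ | $1$ | $C_2$ | $C_3$ | $C_2^2$ | $C_5$ | $S_3$ | $D_{10}$ | $A_4$ | $A_5$ |
|---|---|---|---|---|---|---|---|---|---|
| $\dim V^H$ | 4 | 2 | 2 | 1 | 0 | 1 | 0 | 1 | 0 |
| $\dim W^H$ | 6 | 2 | 2 | 0 | 2 | 0 | 0 | 0 | 0 |

Up to conjugacy, the prime pairs are

$$(1,C_2),\ (1,C_3),\ (1,C_5),\ (C_2,C_2^2),\ (C_3,S_3),\ (C_5,D_{10}),\ (C_2^2,A_4).$$

The values of $\operatorname{ex}$ on them are $2,2,0,1,1,2,0$, so the Wasserman inequalities hold. There is no isovariant map $V\to W$, since $A_4$ is an isotropy group of $V$ but not of $W$. Thus $r=0$ does not suffice in Theorem A.

Nevertheless, there are isovariant maps $V^{\oplus n}\to W^{\oplus n}\oplus\rho^{\oplus r}$ for every $n$, with $r$ fixed. For these representations,

$$\operatorname{ex}(A_4,A_5)=4r-n,$$

which tends to $-\infty$. So Theorem 5.1 alone cannot produce these maps. The example also shows that Wasserman's inequality does not extend to arbitrary pairs $H\le K$, even up to a bounded error.

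## 5.5 Groups of Lie type

Let $\mathbf G$ be a simple, simply connected algebraic group of rank $n$ in positive characteristic, with Weyl group $\mathcal W$. Let $\Phi$ be a Steinberg endomorphism with parameter $q$, and put $G=\mathbf G^\Phi$. An element of a maximal torus is *regular* if no root takes the value $1$ on it. Centralisers of semisimple elements are connected, so the centraliser of a regular element is the torus itself.

We use three standard facts; see [Car85, Chapters 1 and 3]. A *torus* of $G$ will mean a group $T=\mathbf T^\Phi$, where $\mathbf T$ is a $\Phi$-stable maximal torus.

1. The proportion of non-regular elements in any torus is at most $\varepsilon=C/q$, where $C$ depends only on $n$. Indeed, $|T|\ge(q-1)^n$, while the kernels of the roots contain $O(q^{n-1})$ points of $T$.
2. Let $\mathbf T_i$ represent the $G$-classes of $\Phi$-stable maximal tori, and put $\omega_i=|T_i|/|N_G(\mathbf T_i)|$. Then $\sum_i\omega_i=1$ and $\omega_i\ge1/|\mathcal W|$.
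3. Every $g\in G$ lies in a subgroup $Q\rtimes T$, with $Q$ unipotent and $T$ a torus. This subgroup consists of the rational points of a suitable Borel subgroup of the centraliser of the semisimple part of $g$.

**Theorem 5.7.** *For each $n$ there is a number $q_0$ such that $G$, and every quotient of $G$, is a Borsuk–Ulam group whenever $q>q_0$.*

*Proof.* The property passes to quotients by inflating representations, so we consider $G$ itself. Let $(V,W)$ satisfy the Wasserman inequalities, and put $a(H)=\operatorname{ex}(1,H)$. By Proposition 2.1, it suffices to show that $a(G)\ge0$.

Lemma 2.2 gives

$$0\le a(H)\le a(K)\qquad\text{whenever }H\le K\text{ and }K\text{ is solvable}. \tag{5.1}$$

Put $\chi=\chi_W-\chi_V$, and let $\theta(g)$ be the average of $\chi(1)-\chi(g')$ over the generators $g'$ of $\langle g\rangle$. Then $\theta$ is a class function, and its average over a subgroup $H$ is $a(H)$.

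Let $\alpha$ be the maximum of $a$ on cyclic subgroups. If $g$ has order $k$, Möbius inversion gives

$$\theta(g)=\frac{k}{\phi(k)}\sum_{d\mid k}\frac{\mu(d)}{d}\,a(\langle g^d\rangle),$$

where $\phi$ is Euler's function. Hence $|\theta(g)|\le(k/\phi(k))^2\alpha$. Therefore $|\theta|\le\kappa\alpha$ on $G$, for a number $\kappa=O((\log\log|G|)^2)$ that is independent of $V$ and $W$. For fixed $n$, the product $\varepsilon\kappa$ tends to zero as $q\to\infty$.

Each regular semisimple element lies in exactly one maximal torus. By facts 1 and 2, the remaining elements form a proportion at most $\varepsilon$ of $G$. Averaging $\theta$ over $G$ gives

$$a(G)\ge\sum_i\omega_i\,a(T_i)-2\varepsilon\kappa\alpha. \tag{5.2}$$

Now choose $g$ with $a(\langle g\rangle)=\alpha$, and choose $Q\rtimes T$ containing $g$ as in fact 3. A regular element $t\in T$ centralises no non-trivial element of $Q$. So every element of the coset $Qt$ is conjugate to $t$. Together with (5.1), this gives

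$$\alpha\le a(Q\rtimes T)\le a(T)+2\varepsilon\kappa\alpha .$$

All the numbers $a(T_i)$ are non-negative. Substituting in (5.2), we obtain

$$a(G)\ge\left(\frac{1-2\varepsilon\kappa}{|\mathcal W|}-2\varepsilon\kappa\right)\alpha .$$

The right-hand side is non-negative once $q$ is large enough in terms of $n$. $\square$

Apart from the Tits group, every finite simple group of Lie type is a quotient of such a group $G$. There are only finitely many of a given rank with $q\le q_0$. This proves Theorem D.
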